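\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}

\begin{document}

\title[H\"older continuity of spectral measures]
{H\"older continuity of quasiperiodic spectral measures via a
Gagliardo--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avila and Jitomirskaya that spectral
measures of one-frequency Schr\"odinger operators with Diophantine frequency
are $1/2$-H\"older near every almost reducible energy, uniformly in the
phase. The proof starts from the definition of almost reducibility and uses
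only Fourier series, $2\times2$ matrices and the spectral theorem. Their
result for non-perturbatively small potentials and for the subcritical almost
Mathieu operator, where all energies are known to be almost reducible, follows
by compactness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the family of operators
$H=H_{\lambda v,\alpha,\theta}$ on $\ell^2(\Z)$,
\begin{equation}
(Hu)_n=u_{n+1}+u_{n-1}+\lambda v(\theta+n\alpha)u_n,
\end{equation}
with analytic potential $v:\R/\Z\to\R$, Diophantine frequency $\alpha$
(see \eqref{dc}), coupling $\lambda\in\R$ and phase $\theta\in\R$. The choice
$v(x)=2\cos 2\pi x$ gives the almost Mathieu operator. The spectrum
$\Sigma_{\lambda v,\alpha}$ is the same for all phases.

Write $\Pi_X$ for the spectral projections of $H$, and
$\mu^f_{\lambda v,\alpha,\theta}(X)=\|\Pi_Xf\|_{\ell^2}^2$ for the spectral
measure of $f$. We give a new proof of the two main theorems of Avila and
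Jitomirskaya \cite{AJ2}. The first deals with small coupling.

\begin{thm}\label{small}
Given $v\in C^\omega(\R/\Z,\R)$, there is $\lambda_0=\lambda_0(v)>0$ such
that, for $|\lambda|<\lambda_0$ and Diophantine $\alpha$,
\[
\mu^f_{\lambda v,\alpha,\theta}(J)\le
C(\alpha,\lambda v)\,|J|^{1/2}\|f\|_{\ell^1}^2
\]
for every interval $J$, every $\theta$ and every $f\in\ell^1(\Z)$. The value
$\lambda_0=1$ is allowed for the almost Mathieu operator.
\end{thm}

The second has no smallness assumption, so we absorb $\lambda$ into $v$. An
energy $E$ is called \emph{almost reducible} if the cocycle
$(\alpha,A^{(E-v)})$, where
\begin{equation}
A^{(E-v)}(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},
\end{equation}
can be analytically conjugated arbitrarily close to a constant matrix
(see \S\ref{cocycles}). Almost every energy in the absolutely continuous
spectrum is known to be of this kind (see \S\ref{known}).

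\begin{thm}\label{gen}
Suppose that $v\in C^\omega(\R/\Z,\R)$, that $\alpha$ is Diophantine, and that
$E\in\Sigma_{v,\alpha}$ is almost reducible. Then there are $C,\epsilon>0$
such that
\[
\mu^f_{v,\alpha,\theta}(J)\le C|J|^{1/2}\|f\|_{\ell^1}^2
\]
for every interval $J\subset(E-\epsilon,E+\epsilon)$, every $\theta$ and every
$f\in\ell^1(\Z)$.\footnote{The arXiv version of \cite{AJ2} prints
$\|f\|_{\ell^1}$ here, for unit vectors $f$, while its proof gives the square.
The square is needed: if $v=0$, $J=[2-n^{-2},2]$ and $f$ is the
$\ell^2$-normalized indicator of $n$ consecutive sites, then $\mu^f(J)\ge c>0$
but $|J|^{1/2}\|f\|_{\ell^1}=n^{-1/2}$.}
\end{thm}

Both theorems will be obtained by substituting $u=\Pi_Jf$ in the inequality
\begin{equation}\label{GN}
\|u\|_{\ell^\infty}^4\le C\,\|u\|_{\ell^2}^3\,\|(H-E)u\|_{\ell^2},
\qquad u\in\ell^2(\Z),
\end{equation}
a counterpart of the Gagliardo--Nirenberg inequality
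$\|u\|_{L^\infty}^4\le C\|u\|_{L^2}^3\|u''\|_{L^2}$ on the line. For a constant
cocycle, such an inequality follows from Plancherel's theorem. It passes to
nearby cocycles by the triangle inequality, and a conjugacy only changes its
constant. Thus we never have to iterate the cocycle.

\subsection{Further perspective}

The integrated density of states, which is a phase average of spectral
measures, was shown to be $1/2$-H\"older by Hadj Amor \cite{Am} in the
perturbative regime of Eliasson \cite{E}, and by Avila and Jitomirskaya
\cite{AJ1} in the setting of Theorem \ref{small}.

Individual measures were first treated in \cite{AJ2}. There the cocycle is
conjugated to Schr\"odinger form with a small potential, so that the
quantitative Aubry duality estimates of \cite{AJ1} apply. Weyl $m$-functions
and power-law subordinacy \cite{JL} then reduce the problem to comparing the
two eigenvalues of a sum $\sum A_n^*A_n$ over transfer matrices. The sum is
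computed for a triangular model and controlled under perturbation, scale by
scale. The theorem was extended to exponentially approximable frequencies by
Liu and Yuan \cite{LY}, to several frequencies by Zhao \cite{Z}, and to finite
smoothness by Sun and Wang \cite{SW}. Li, You and Zhou \cite{LYZ} refined the
method to find exact local exponents. The closest of these works to ours is
\cite{Z}, which replaces duality by a KAM proposition quoted from \cite{CCYZ}
and keeps the subordinacy and transfer matrix analysis of \cite{AJ2}.

Recently Wang and Zhou \cite{WZ} proved the stronger estimate in which $J$ is
any measurable set, for operators that are subcritical on their whole
spectrum. They too avoid subordinacy. They use instead the theory of
reflectionless measures, together with estimates on the spectral gaps that
come from quantitative almost reducibility.

Our proof of Theorem \ref{gen} relies on none of these results. It needs no
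$m$-functions, subordinacy, transfer matrix bounds, gap estimates, duality or
reduction to Schr\"odinger form. Theorem \ref{small} uses one outside fact,
namely that all energies in the spectrum are almost reducible \cite{AJ1}. In
contrast with \cite{AJ2}, no estimate on the conjugacies is imported with it.

The main new point is the route through \eqref{GN}, in Section \ref{reg}. Its
tools are classical: bounding a spectral projection by the sup norm of
approximate eigenfunctions, the frequency splitting proof of Sobolev-type
inequalities, and Henrici's resolvent bound \cite{He}. Section \ref{dyn} is a
stripped-down version of a known argument. The removal of resonances is due to
Moser and P\"oschel \cite{MP} and Eliasson \cite{E}. A large conjugacy is
played against a small off-diagonal entry already in \cite{AJ1,AJ2}, and the
KAM form of this balance, obtained from the last resonant step, comes from
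\cite{CCYZ} (see \cite[Proposition 3.1]{Z}). We can prove what we need in one
lemma and its iteration because Section \ref{reg} accepts arbitrary complex
matrices, hyperbolic or not, and asks only for sup norm bounds on the real
line. There is no real structure, determinant or band of analyticity to
preserve.

\section{Preliminaries}

Put $\omega=e^{2\pi i\alpha}$. That $\alpha$ is \emph{Diophantine} means that,
for some $\gamma,\tau>0$,
\begin{equation}\label{dc}
|\omega^k-1|\ge\gamma|k|^{-\tau},\qquad k\in\Z\setminus\{0\}.
\end{equation}

Matrices are complex and $2\times2$, with the operator norm. For a matrix
function $F$ let $\|F\|_0=\sup_{x\in\R}\|F(x)\|$. If
$F(x)=\sum\hat F_ke^{2\pi ikx}$ and $N\ge1$, let
\begin{equation}
|F|_N=\sum_{k\in\Z}\Big(1+\frac{|k|}N\Big)^r\|\hat F_k\|,\qquad r=2400\tau.
\end{equation}
This is a translation invariant Banach algebra norm, finite on smooth
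functions. It dominates $\|F\|_0$ and is non-increasing in $N$.

\subsection{Cocycles}\label{cocycles}

A \emph{cocycle} is a pair $(\alpha,A)$ with $A$ a continuous matrix function
on $\R/\Z$. A \emph{conjugacy} is a continuous $B:\R\to\GL(2,\C)$ with
$B(x+1)=\pm B(x)$; the sign accommodates lifts of maps $\R/\Z\to\PSL(2,\R)$.
For a conjugacy $B$ and a constant matrix $T$ we write
\[
B[A](x)=B(x+\alpha)A(x)B(x)^{-1},
\]
\[
\chi(B)=\|B\|_0\|B^{-1}\|_0,\qquad \nu(T)=\min_{a\in\C}\|T-aI\|.
\]
Note that $\chi$ is submultiplicative and $\nu$ is $1$-Lipschitz.

An analytic $\SL(2,\R)$ cocycle $(\alpha,A)$ is \emph{almost reducible} if
there are analytic $B^{(n)}:\R/\Z\to\PSL(2,\R)$ such that $B^{(n)}[A]$
converges to a constant $T_0\in\SL(2,\R)$ uniformly in some band
$|\Im x|<h$. We use only the following consequence of this and the Cauchy
estimates:
\begin{equation}\label{ar}
|B^{(n)}[A]-T_0|_1\to0.
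\end{equation}

\subsection{Almost reducible energies}\label{known}

The next result is what allows us to pass from Theorem \ref{gen} to Theorem
\ref{small}. (The case $\lambda=0$ is trivial.)

\begin{thm}[{\cite[Theorem 1.4]{AJ1}}]\label{aj}
For each $v\in C^\omega(\R/\Z,\R)$ there is $\lambda_0(v)>0$, equal to $1$ for
$v(x)=2\cos2\pi x$, such that $(\alpha,A^{(E-\lambda v)})$ is almost reducible
whenever $|\lambda|<\lambda_0(v)$, $\alpha$ is Diophantine and
$E\in\Sigma_{\lambda v,\alpha}$.
\end{thm}

We also recall why Theorem \ref{gen} applies to almost every energy in the
absolutely continuous spectrum; this plays no part in the proofs below. The
Lyapunov exponent vanishes on that spectrum \cite{LS,BJ}. At almost every
energy where it vanishes, the cocycle is analytically conjugate to one with
values in $\mathrm{SO}(2,\R)$ \cite{AFK}. Under \eqref{dc}, the angle of
rotation can then be made constant by solving a cohomological equation.

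\section{Estimates on the dynamics}\label{dyn}

Call a cocycle $(\alpha,A)$ \emph{$C_0$-balanced} if for every $0<\eta\le1$
there are a conjugacy $B$ and a constant matrix $T$ with
\begin{equation}\label{bal}
\|B[A]-T\|_0\le\eta,\qquad \chi(B)^4\big(\nu(T)+\eta\big)\le C_0.
\end{equation}
So $B$ may be badly conditioned, but only if $T$ is nearly scalar. In this
section we show that almost reducible cocycles are balanced, locally
uniformly.

\subsection{Resonances}

Fix $M\ge2$. In this subsection $C$ depends only on $M,\gamma,\tau$, the scale
$N$ is large in terms of $M,\gamma,\tau$, and
\[
\delta=N^{-100\tau}.
\]
An integer $k\ne0$ is a \emph{resonance} of a matrix if $|a-\omega^kb|<\delta$
for some eigenvalues $a,b$ of that matrix, not necessarily distinct. The
Diophantine condition is used only through the following inequality: if
$a,b\in\C$, $|b|\ge1/M$ and $0<|k|\le N^{3/2}$, then
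\begin{equation}\label{sep}
|a-b|+|a-\omega^kb|\ge|b|\,|\omega^k-1|\ge\gamma M^{-1}\delta^{0.015}
\ge2\delta^{0.02}.
\end{equation}

\begin{lemma}\label{step}
Let $T$ be a constant matrix with singular values in $[1/M,M]$, and let
$|A-T|_N\le\delta^{10}$. Then there are a conjugacy $V$ and a constant matrix
$T_+$ such that
\[
|V[A]-T_+|_{N^{3/2}}\le\delta^{15}
\]
and one of the following holds:
\begin{enumerate}
\item[(i)] $\chi(V)\le1+\delta$ and $\|T_+-T\|\le\delta$;
\item[(ii)] $\chi(V)\le\delta^{-1/24}$ and $\|T_+-aI\|\le\delta^{1/2}$ for an
eigenvalue $a$ of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Removing a resonance.} If $T$ has no resonance with $|k|\le N^{5/4}$,
set $W=I$, $T'=T$ and $K=N$.

Otherwise set $K=N^{5/4}$, and take $0<|k|\le K$ and eigenvalues $a,b$ of $T$
with $|a-\omega^kb|<\delta$. By \eqref{sep}, $|a-b|\ge\delta^{0.02}$. Hence
$T=a(I-P)+bP$, where $P=(T-aI)/(b-a)$ is a projection of norm at most
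$C\delta^{-0.02}$. Define $W$ and $T'$ by
\[
W(x)^{\pm1}=I-P+e^{\pm2\pi ikx}P,\qquad T'=W[T]=a(I-P)+\omega^kbP.
\]
Then $T'$ is constant, and
\begin{equation}\label{W}
|W^{\pm1}|_K\le C\delta^{-0.02},\qquad \|T'-aI\|\le C\delta^{0.98}.
\end{equation}
The eigenvalues $a,\omega^kb$ of $T'$ have modulus at least $1/M$ and differ
by less than $\delta$. By \eqref{sep} again, $T'$ has no resonance up to
$N^{3/2}$.

In both cases $\|T'\|\le C$, the matrix $T'$ has no resonance up to
$L=KN^{1/4}\le N^{3/2}$, and
\[
W[A]=T'+F,\qquad |F|_K\le|W|_K\,|A-T|_N\,|W^{-1}|_K\le C\delta^{9.96}.
\]

\emph{A Newton step.} For $0<|k|\le L$, the linear map
$X\mapsto T'X-\omega^kXT'$ on matrices has norm at most $C$. Its four
eigenvalues are $a'-\omega^kb'$, with $a',b'$ eigenvalues of $T'$, so they
have modulus at least $\delta$. By Cramer's rule its inverse has norm at most
$C\delta^{-4}$. We can therefore define
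$Y(x)=\sum_{0<|k|\le L}\hat Y_ke^{2\pi ikx}$ by
\[
T'\hat Y_k-\omega^k\hat Y_kT'=\hat F_k,
\]
and $|Y|_L\le|Y|_K\le C\delta^{5.96}$. In particular $|(I+Y)^{-1}|_L\le2$ and
$\chi(I+Y)\le1+\delta$. By construction,
\[
T'Y-Y(\cdot+\alpha)T'=F-\hat F_0-R,\qquad
R(x)=\sum_{|k|>L}\hat F_ke^{2\pi ikx}.
\]
For $|k|>L$ we have $1+|k|/L\le(2K/L)(1+|k|/K)$, so
\[
|R|_L\le(2N^{-1/4})^r|F|_K=2^r\delta^6|F|_K.
\]
Let $V=(I+Y)W$ and $T_+=T'+\hat F_0$. Multiplying out, we get
\[
V[A]-T_+=\big(R+Y(\cdot+\alpha)F-\hat F_0Y\big)(I+Y)^{-1}.
\]
Thus $|V[A]-T_+|_L\le C\delta^{15.92}\le\delta^{15}$, which suffices since
$L\le N^{3/2}$. If no resonance was removed, (i) holds. Otherwise (ii) follows
from \eqref{W}, because $0.04<1/24$.
\end{proof}

\subsection{Dynamical estimates}

\begin{thm}\label{balanced}
Let $\alpha$ be Diophantine and $(\alpha,A)$ almost reducible. There are
$C_0,\epsilon>0$ such that $(\alpha,\tilde A)$ is $C_0$-balanced whenever
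$|\tilde A-A|_1<\epsilon$.
\end{thm}

\begin{proof}
Let $T_0$ be as in \eqref{ar} and $M=2\|T_0\|$, so that $T_0$ has singular
values $2/M$ and $M/2$. Put $N_{j+1}=N_j^{3/2}$ and $\delta_j=N_j^{-100\tau}$,
with $N_0$ so large that Lemma \ref{step} holds for $N\ge N_0$ and
\begin{equation}\label{sum}
\sum_{j\ge0}\delta_j^{1/2}\le\frac1M\le\frac12.
\end{equation}
By \eqref{ar} there is an analytic conjugacy $B_0$ such that
\begin{equation}\label{start}
|B_0[\tilde A]-T_0|_1<\delta_0^{10}
\end{equation}
for $\tilde A=A$. The entries of $B_0[\tilde A]$ are linear combinations of
those of $\tilde A$ with fixed smooth $1$-periodic coefficients. Hence
\eqref{start} persists for $|\tilde A-A|_1<\epsilon$, if $\epsilon$ is small.

Fix such an $\tilde A$. Since $\delta_j^{15}=\delta_{j+1}^{10}$, applying Lemma
\ref{step} at the scales $N_0,N_1,\dots$ produces $V_j$ and $T_{j+1}$ with
\[
|(U_jB_0)[\tilde A]-T_j|_{N_j}\le\delta_j^{10},\qquad U_j=V_{j-1}\cdots V_0.
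\]
The hypothesis on singular values is preserved. Indeed $T_{j+1}$ is within
$\delta_j^{1/2}$ of either $T_j$ or $aI$, where $|a|$ lies between the
singular values of $T_j$. By \eqref{sum}, all singular values stay within
$1/M$ of $[2/M,M/2]$, hence in $[1/M,M]$.

Given $0<\eta\le1$, let $j\ge0$ be minimal with $\delta_j^{10}\le\eta$, and
take $B=U_jB_0$ and $T=T_j$. The first inequality in \eqref{bal} holds. For
the second, note that $\prod_l(1+\delta_l)\le2$ by \eqref{sum}. If the steps
$0,\dots,j-1$ are all of type (i), then $\chi(U_j)\le2$ and
$\nu(T_j)+\eta\le M+1$. Otherwise let $m<j$ be the last one of type (ii). Then
$\eta<\delta_m^{10}$ and, as $\sum_{l\ge0}(2/3)^l=3$,
\[
\chi(U_j)\le2\prod_{l\le m}\delta_l^{-1/24}\le2\delta_m^{-1/8},\qquad
\nu(T_j)+\eta\le\delta_m^{1/2}+\sum_{l>m}\delta_l+\delta_m^{10}
\le3\delta_m^{1/2}.
\]
In both cases \eqref{bal} holds with $C_0=16(M+1)\chi(B_0)^4$.
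\end{proof}

\section{Regularity of the spectral measures at balanced energies}\label{reg}

All the spectral information comes from the following statement.

\begin{thm}\label{est}
If $(\alpha,A^{(E-v)})$ is $C_0$-balanced, then \eqref{GN} holds for
$H=H_{v,\alpha,\theta}$ and every $\theta$, with $C$ depending only on $C_0$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{small} and \ref{gen}]
Let $J$ be a bounded interval containing an energy $E'$ whose cocycle is
$C_0$-balanced, and let $u=\Pi_Jf$. Then
$\|(H-E')u\|_{\ell^2}\le|J|\,\|u\|_{\ell^2}$, so Theorem \ref{est} gives
\[
\|u\|_{\ell^2}^2=\langle u,f\rangle\le\|u\|_{\ell^\infty}\|f\|_{\ell^1}
\le(C|J|)^{1/4}\|u\|_{\ell^2}\|f\|_{\ell^1}.
\]
Therefore
\begin{equation}\label{holder}
\mu^f(J)=\|u\|_{\ell^2}^2\le(C|J|)^{1/2}\|f\|_{\ell^1}^2.
\end{equation}
Since $|A^{(E'-v)}-A^{(E-v)}|_1=|E'-E|$, Theorem \ref{balanced} provides a
single $C_0$ for all $E'$ near an almost reducible energy $E$. This proves
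Theorem \ref{gen}.

In the setting of Theorem \ref{small}, each point of the compact set
$\Sigma_{\lambda v,\alpha}$ is almost reducible by Theorem \ref{aj}. A finite
cover gives one $C_0$ for the whole spectrum. Thus \eqref{holder} holds for
all intervals that meet the spectrum, and the other intervals have measure
zero.
\end{proof}

We prove Theorem \ref{est} in \S\ref{last}, after treating constant cocycles.
Until the end of that proof, $C$ denotes absolute constants.

\subsection{Constant cocycles}

\begin{lemma}\label{const}
Let $T$ be any matrix, $w\in\ell^2(\Z,\C^2)$, $g_n=w_{n+1}-Tw_n$ and $\eta>0$.
If $\|w\|_{\ell^2}\le1$ and $\|g\|_{\ell^2}\le\eta$, then
\[
\|w\|_{\ell^\infty}^4\le C\eta\big(\nu(T)+\eta\big).
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu(T)$ and $s=\sqrt{\eta(\nu+\eta)}$. In a suitable orthonormal
basis $T=\left(\begin{smallmatrix}a&t\\0&b\end{smallmatrix}\right)$.
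Subtracting a scalar matrix does not change $t$, so $|t|\le\nu$. For $z$ on
the unit circle let $d=d(z)=\min\{|z-a|,|z-b|\}$. Both $1$ and $\nu/s$ are at
most $s/\eta$, so
\[
\|(zI-T)^{-1}\|\le\frac1d+\frac\nu{d^2}\le\frac{2s}{\eta d}
\qquad\text{where }d>s.
\]
Let $\sigma$ be normalized arc length. We have $\sigma\{d\le\rho\}\le C\rho$
for all $\rho>0$, and summing over dyadic ranges of $d$ gives
$\int_{d>s}d^{-2}\,\mathrm d\sigma\le C/s$. The Fourier series
$\hat w(z)=\sum w_nz^{-n}$ and $\hat g(z)=\sum g_nz^{-n}$ satisfy
$\hat g=(zI-T)\hat w$. By Cauchy--Schwarz and Plancherel,
\begin{align*}
\|w\|_{\ell^\infty}
&\le\int_{d\le s}\|\hat w\|\,\mathrm d\sigma
+\frac{2s}\eta\int_{d>s}\frac{\|\hat g\|}d\,\mathrm d\sigma\\
&\le(Cs)^{1/2}\|w\|_{\ell^2}+\frac{2s}\eta\Big(\frac Cs\Big)^{1/2}\|g\|_{\ell^2}
\le Cs^{1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{est}}\label{last}

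Let $A=A^{(E-v)}$ and $\|u\|_{\ell^2}=1$. It is enough to show that
$\|u\|_{\ell^\infty}^4\le CC_0\eta$ for each $\eta>\|(H-E)u\|_{\ell^2}$. This
is trivial for $\eta>1$, since \eqref{bal} forces $C_0\ge1$. For $\eta\le1$
take $B$ and $T$ as in \eqref{bal}, and multiply $B$ by a constant so that
$\|B\|_0=1$ and $\|B^{-1}\|_0=\chi(B)$. With $x_n=\theta+n\alpha$, set
\[
w_n=\frac12B(x_n)\begin{pmatrix}u_n\\u_{n-1}\end{pmatrix}.
\]
Then $\|w\|_{\ell^2}\le1$, and the sequence
\[
w_{n+1}-Tw_n=\big(B[A](x_n)-T\big)w_n
+\frac12B(x_{n+1})\begin{pmatrix}((H-E)u)_n\\0\end{pmatrix}
\]
has $\ell^2$ norm at most $2\eta$. By Lemma \ref{const} and \eqref{bal},
\[
\|u\|_{\ell^\infty}^4\le16\chi(B)^4\|w\|_{\ell^\infty}^4
\le C\chi(B)^4\big(\nu(T)+\eta\big)\eta\le CC_0\eta,
\]
as required.\qed

\begin{rem}
The constants have the uniformity noted in \cite{AJ2}. The threshold
$\lambda_0$ is that of \cite{AJ1}, which depends only on a band $|\Im x|<h$
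and a bound $D$ for $v$ on it. As for $C$, condition \eqref{start} is also
open in $\alpha$, and the rest of the argument depends on $\alpha$ only
through $\gamma$ and $\tau$. Fix $\lambda_1<\lambda_0$. The triples
$(\alpha\bmod1,\lambda v,E)$ with given $\gamma,\tau,h,D$, with
$|\lambda|\le\lambda_1$ and with $E\in\Sigma_{\lambda v,\alpha}$ form a
compact set, if potentials are measured in the norm $|\cdot|_1$. So the
constant in Theorem \ref{small} depends only on $\gamma,\tau,h,D,\lambda_1$.
\end{rem}

\begin{rem}
Analyticity served only to reach \eqref{start}, so Theorem \ref{gen} also
holds for smooth potentials at energies that are almost reducible in the
$C^\infty$ topology. Moreover, Sections \ref{dyn} and \ref{reg}, apart from
the appeal to Theorem \ref{aj}, work for several frequencies once $k\alpha$
and $kx$ are read as inner products. Taking $B_0=I$ and
$T_0=\left(\begin{smallmatrix}E&-1\\1&0\end{smallmatrix}\right)$ with
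$|E|\le3$, we get the conclusion of Theorem \ref{small} whenever
$|\lambda v|_1$ is small in terms of $\gamma$ and $\tau$. This recovers the
theorem of \cite{Z} and, with no economy in the number of derivatives, a
finitely smooth version as in \cite{SW}.
\end{rem}

\end{document}
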